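\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\bA}{\bar{A}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ker}{Ker}
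\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Uniqueness of realizations of quasi-invariants]{Uniqueness of Topological Realizations of Algebras of Quasi-invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berest and Ramadoss realized the algebras of quasi-invariants $Q_m(W)$ of $G=SU(2)$ as cohomology rings and proved that the realizing spaces are rationally unique. We determine all compact connected Lie groups for which this uniqueness theorem holds: they are the groups of rank at most two and the groups whose simple factors all have rank one. For every other group, there are infinitely many realizations as soon as $m\ge 2$. More precisely, we decide uniqueness for every pair $(G,m)$ such that $m$ does not take the value $1$. We also show that the five axioms of the Berest--Ramadoss realization problem do not restore uniqueness. For $U(3)$, for $SU(4)$, and for any group of rank at least three with a simply laced simple factor of rank at least two, the problem has uncountably many rationally inequivalent solutions.
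\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Quasi-invariant polynomials were introduced by Chalykh and Veselov \cite{CV} in their study of quantum Calogero--Moser systems. We recall the definition for Weyl groups. Let $G$ be a compact connected Lie group with maximal torus $T$ and Weyl group $W$. Put $V=\pi_1(T)\otimes\Q$, so that $H^*(BT,\Q)=\Q[V]$ and $H^*(BG,\Q)=\Q[V]^W$. Let $\A\subset V^*$ be the set of roots taken up to sign, and let $\M(W)$ be the poset of $W$-invariant functions $m:\A\to\Z_{\ge0}$. The algebra of quasi-invariants of multiplicity $m$ is
\[
Q_m=Q_m(W)=\{\,p\in\Q[V]\ :\ p-s_\alpha(p)\in(\alpha^{2m_\alpha})\ \text{ for all }\alpha\in\A\,\}.
\]
By a \emph{realization} of $Q_m$ we mean a simply connected space whose rational cohomology algebra is isomorphic to $Q_m$, with linear forms placed in degree $2$.

Berest and Ramadoss \cite{BR} asked for a diagram of realizations
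\[
BT=X_0\to\cdots\to X_m\to\cdots\to BG
\]
subject to five axioms (QI$_1$)--(QI$_5$), which we recall in Section~\ref{Sreal}. Their main theorem makes two assertions for $G=SU(2)$: the Ganea tower of $BT\to BG$ is such a diagram, and each $X_m$ is the only realization of $Q_m$ up to rational equivalence. Later work has concerned constructions. For arbitrary $G$, Berest, Liu and Ramadoss \cite{BLR1} built $G$-spaces whose even equivariant cohomology is $Q_m$; in general these have odd cohomology as well. In \cite{BLR2}, they obtained formal towers realizing other algebras with similar properties.

This paper is about the uniqueness assertion. Its proof in \cite{BR} rests on Sullivan's result that complete intersections are intrinsically formal. That argument is unavailable already for $SU(3)$, and we know of no earlier result on uniqueness for quasi-invariants which are not complete intersections.

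\vspace{1ex}
\noindent{\bf Uniqueness of realizations.}
Write $\A_m=\{\alpha\in\A: m_\alpha>0\}$. Our first result is the following.

\begin{theorem}\label{ThA}
Let $G$ be a compact connected Lie group and let $m\in\M(W)$.

$(a)$ If $\rk G\le 2$, or if the roots in $\A_m$ are pairwise orthogonal, then any two realizations of $Q_m$ are rationally equivalent.

$(b)$ Suppose that $\rk G\ge3$ and that, for some plane $\Pi\subset V^*$, the set $\A_m\cap\Pi$ is an irreducible root system of rank two on which $m\ge2$. Then $Q_m$ has infinitely many rationally inequivalent realizations.
\end{theorem}

If two distinct roots in $\A_m$ are not orthogonal, the plane they span meets $\A_m$ in an irreducible root system. This gives the exact range of the uniqueness theorem.

\begin{cor}\label{CorA}
$(1)$ If $m$ does not take the value $1$, then $Q_m$ has a rationally unique realization if and only if $\rk G\le2$ or the roots in $\A_m$ are pairwise orthogonal.

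$(2)$ The algebras $Q_m$ have rationally unique realizations for all $m\in\M(W)$ if and only if $\rk G\le2$ or every simple factor of $G$ has rank one.
\end{cor}

Thus uniqueness holds for $SU(3)$, $Sp(2)$ and $G_2$ with arbitrary multiplicities, and it fails for every simple group of higher rank. It also fails for $U(3)$, although passing from $SU(3)$ to $U(3)$ only adds one polynomial variable to $Q_m$.

\vspace{1ex}
\noindent{\bf Uniqueness of solutions.}
A term of a solution of the realization problem carries additional structure: a $W$-action and maps to and from the other terms. One might hope that this structure forces it to be formal. It does not.

\begin{theorem}\label{ThB}
Suppose that $\rk G\ge3$ and that $G$ has a simply laced simple factor of rank at least two. For $m\in\M(W)$, let $m_1$ be the value of $m$ on the roots of this factor. For every set $\mathcal N$ of even integers $\ge4$, there is a diagram $\{X_m\}$ satisfying {\rm (QI$_1$)--(QI$_5$)} in which $X_m$ is formal if and only if $m_1\notin\mathcal N$. In particular, there are uncountably many solutions, no two of which are termwise rationally equivalent.
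\end{theorem}

\noindent{\bf Remaining cases.}
Theorem~\ref{ThA} leaves undecided those pairs $(G,m)$ outside part $(a)$ for which every irreducible rank two system $\A_m\cap\Pi$ contains a root of multiplicity one. The smallest example is $U(3)$ with $m=1$. We do not know whether Theorem~\ref{ThB} extends to groups such as $Sp(3)$. We also do not claim that our non-formal spaces are homotopy quotients of finite $G$-complexes.

\subsection*{Contents of the paper}
Section~\ref{S2} reviews quasi-invariants, higher products and the realization problem. In Section~\ref{S3}, we express the Harrison cohomology of dihedral quasi-invariants through local cohomology and deduce Theorem~\ref{ThA}$(a)$. Section~\ref{S4} is the core of the paper. There we show that a Harrison cocycle of the finite-dimensional algebra $Q_m/(\Q[V]^W_+)$ gives, in rank two, an unobstructed cocycle of $Q_m$ two degrees higher. We prove that infinitely many of these are nontrivial, and transplant them to higher rank to obtain Theorem~\ref{ThA}$(b)$. In Section~\ref{S5}, we make the construction compatible with the $W$-action and the tower, which proves Theorem~\ref{ThB}.

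\section{Quasi-invariants and rational homotopy types}\label{S2}

We work over $\Q$. The polynomial degree is called the \emph{weight}; it is half the topological degree.

\subsection{Quasi-invariants}
Put $R=\Q[V]$ and $S=R^W$.

\begin{theorem}[\cite{EG,BEG,FeV}]\label{Tknown}
The algebra $Q_m$ is free over $S$. The quotient $Q_m/S_+Q_m$ is a Poincar\'e duality algebra whose socle is spanned by $\prod_\alpha\alpha^{2m_\alpha+1}$. As a graded $W$-module, it is obtained from $R/S_+R$ by raising the weights in each isotypic component by the scalar through which $\sum_\alpha m_\alpha(1-s_\alpha)$ acts on that component.
\end{theorem}

For $Z\subseteq\A$, let $A_Z\subseteq R$ be the subalgebra defined by the quasi-invariance conditions for $\alpha\in Z$ only, and write $A_\alpha=A_{\{\alpha\}}$.

\begin{remark}\label{Rloc}
The algebra $A_Z$ is the kernel of the $S$-linear map $R\to\bigoplus_{\alpha\in Z}R/A_\alpha$, and $R/A_\alpha$ is a finite $R^{s_\alpha}$-module supported on the hyperplane $\alpha=0$. Extend scalars to $\C$ and complete at a point of $\Spec S$. Then these modules split into summands indexed by the points $v$ of the corresponding $W$-orbit, and the $v$-summand of $A_Z$ depends only on the roots in $Z$ that vanish at $v$.
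\end{remark}

\subsection{Higher products}
Let $K$ be $\Q$ or a polynomial ring over $\Q$. Let $A$ be a connected graded commutative $K$-algebra, free over $K$, and let $M$ be an $A$-module. We write $C^n(A/K,M)$ for the normalized Harrison cochains with $n+1$ arguments. These are the $K$-multilinear maps $A^{n+1}\to M$ that vanish on signed shuffle products and vanish whenever an argument lies in $K$. With the Hochschild differential $\partial$, they compute the Andr\'e--Quillen cohomology $T^n(A/K,M)$; see \cite{Qu}. The Harrison chains model the cotangent complex $L_{A/K}$, whose homology we denote by $T_n(A/K)$.

We omit $M$ when $M=A$ and $K$ when $K=\Q$, and we indicate weights by subscripts. For $n\ge2$, the groups $T^n$ do not depend on $K$, since $K$ is smooth. The complex $C^*(A/K)$ is a dg Lie algebra under the Gerstenhaber bracket.

Let $H$ be a connected algebra of finite type concentrated in even topological degrees. Simply connected rational homotopy types with cohomology $H$ correspond to isomorphism classes of minimal $C_\infty$-structures extending the product of $H$ (see \cite{Ka}, and \cite{HS} for the parallel theory of filtered models). By parity, such a structure is a series
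\[
\xi=\sum_{k\ge1}\xi^{(k)},\qquad \xi^{(k)}\in C^{2k+1}(H)_{-k},\qquad \partial\xi+\tfrac12[\xi,\xi]=0 .
\]
We say that $\xi$ has \emph{order $k$} if $\xi^{(j)}=0$ for $j<k$ and the class of $\xi^{(k)}$ in $T^{2k+1}(H)$ is nonzero. The next lemma is standard.

\begin{lemma}\label{Lorder}
$(1)$ If $T^{2k+1}(H)_{-k}=0$ for all $k\ge1$, then every realization of $H$ is formal.

$(2)$ A structure of order $k$ is not formal, and structures of different orders are not isomorphic.
\end{lemma}

\begin{proof}
An isomorphism is the composite of an automorphism of $H$ and a gauge transformation $\exp(\sum_{j\ge1}\lambda_j)$ with $\lambda_j\in C^{2j}(H)_{-j}$. Under the hypothesis of (1), gauge transformations remove the terms of $\xi$ one after another. For (2), suppose that two gauge equivalent structures both have zero terms for $j<k$. By induction $\partial\lambda_j=0$ for $j<k$, and then their $k$-th terms differ by $\pm\partial\lambda_k$.
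\end{proof}

\subsection{Realization problem}\label{Sreal}
The problem of \cite[\S2.4]{BR} asks for a diagram $\{X_m\}$ indexed by $\M(W)$ with the following properties.
\begin{enumerate}
\item[(QI$_1$)] It is a diagram of $W$-spaces over $BG$, and $X_0\to BG$ is the canonical map $BT\to BG$.
\item[(QI$_2$)] The map $\operatorname{hocolim}_m X_m\to BG$ is a weak equivalence.
\item[(QI$_3$)] The maps to $BG$ factor naturally through rational cohomology isomorphisms $(X_m)_{hW}\to BG$.
\item[(QI$_4$)] All maps of the diagram are injective on rational cohomology.
\item[(QI$_5$)] The image of $H^*(X_m,\Q)$ in $H^*(BT,\Q)=R$ is $Q_m$.
\end{enumerate}
Sullivan's theory \cite{Su} converts algebraic diagrams into solutions.

\begin{lemma}\label{Lreal}
Let $m\mapsto\cQ_m$ be a contravariant diagram of $W$-equivariant commutative dg $S$-algebras with $\cQ_0=R$, whose cohomology is the diagram $\{Q_m\}$. Then there is a solution in which $X_m$ has rational model $\cQ_m$.
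\end{lemma}

\begin{proof}
Let $\langle-\rangle$ denote derived spatial realization. By averaging, choose $W$-equivariant cocycle representatives for $H^2(BT,\Q)$. They identify $S\to R$, equivariantly, with a rational model of $BT\to BG$. Let $X_m$ be the homotopy pullback of $BG\to\langle S\rangle\leftarrow\langle\cQ_m\rangle$. It has rational model $\cQ_m$. There is an equivariant rational equivalence $BT\to X_0$ over $BG$, so we may replace $X_0$ by $BT$ and rectify the diagram.

This gives (QI$_1$), (QI$_4$) and (QI$_5$), while (QI$_3$) follows from $Q_m^W=S$. For $m\neq0$, the homotopy fibre of $X_m\to BG$ is a simply connected rational space with cohomology $Q_m/S_+Q_m$. Every quasi-invariant of weight at most $2\min_\alpha m_\alpha$ is invariant. Hence the connectivity of these fibres tends to infinity, which proves (QI$_2$).
\end{proof}

\section{Quasi-invariants of rank two}\label{S3}

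In this section, $W$ is a dihedral group of order $2h$ acting on a plane, where $h\in\{3,4,6\}$, and all multiplicities are positive. We write $A=Q_m$ and $|m|=\sum_\alpha m_\alpha$. We denote by $m'\le m''$ the values of $m$ on the two orbits of roots, with $m'=m''$ if $h=3$. We have $S=\Q[f,g]$, where $\wt f=2$ and $\wt g=h$. Put
\[
\fm=(f,g),\qquad \bA=A/\fm A,\qquad E=H^2_\fm(S)=S_{fg}/(S_f+S_g).
\]
The socle of $E$ is spanned by $\mu=1/fg$, of weight $-h-2$.

\subsection{Structure constants}
By Theorem~\ref{Tknown}, there is a $W$-equivariant decomposition
\begin{equation}\label{basis}
A=S\otimes(\Q1\oplus N\oplus\Q\omega),\qquad N=N_1\oplus\cdots\oplus N_{h-1}.
\end{equation}
Here $\omega=\prod\alpha^{2m_\alpha+1}$ has weight $2|m|+h$. For $j\ne h/2$, the space $N_j$ is a two-dimensional irreducible representation of weight $|m|+j$, and $N_j\cong N_{j'}$ only if $j'\in\{j,h-j\}$. For even $h$, the space $N_{h/2}$ is spanned by the products $u$ and $u'$ of the $\alpha^{2m_\alpha+1}$ over the two orbits. These have weights $hm'+h/2$ and $hm''+h/2$, and
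\[
u^2\in S,\qquad u'^2\in S,\qquad uu'=\omega .
\]

\begin{lemma}\label{Lconst}
Assume that $m'\ge2$. In $\bA$, we have $N\omega=\omega^2=0$ and $ab=(a,b)\,\omega$ for $a,b\in N$, where $(\ ,\ )$ is a nondegenerate symmetric form pairing $N_j$ with $N_{h-j}$. Under \eqref{basis}, the product of $A$ differs from that of $\bA\otimes S$ by a $W$-invariant cochain
\[
\theta\in C^1(\bA)\otimes\fm^2 .
\]
\end{lemma}

\begin{proof}
Let $\int:A\to S$ be the coefficient of $\omega$. The form $\int ab$ transforms by the sign character. Hence $N$ is orthogonal to $1$ and $\omega$, and $N_j$ is orthogonal to $N_{j'}$ unless $j+j'=h$. (For $j=j'\neq h/2$, the sign character occurs in $\Lambda^2N_j$ but not in $\Sym^2N_j$.) The elements $1,\omega,u,u'$ are isotropic. All remaining entries of the Gram matrix have weight zero. So this matrix is constant, and it is invertible by Theorem~\ref{Tknown}.

Up to this matrix, the structure constants are the integrals $\int abc$ of basis elements. Those in which one factor is $1$ give the product described in the lemma. Suppose that no factor is $1$, and note that all weights in $N$ are at least $hm'+1$. If one factor is $\omega$, the integral has weight at least $2hm'+2$. If all factors are in $N$ and two of them belong to $\{u,u'\}$, the integral is zero. In the remaining case, two factors have weight at least $|m|+1$, so the integral has weight at least
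\[
(hm'+1)+2(|m|+1)-(2|m|+h)\ \ge\ h+3 .
\]
Every homogeneous element of $S$ of weight greater than $h$ lies in $\fm^2$.
\end{proof}

\subsection{Local cohomology}

\begin{lemma}\label{Lloc}
For $i\ge3$, the $S$-module $T^i(A)$ has finite length, and the natural map $R\Gamma_\fm\,C^*(A/S)\to C^*(A/S)$ induces an isomorphism
\begin{equation}\label{lociso}
T^{i-2}(A/S,\,A\otimes_SE)\ \cong\ T^i(A).
\end{equation}
\end{lemma}

\begin{proof}
The complex $C=C^*(A/S)$ consists of finite free $S$-modules, so $R\Gamma_\fm C\simeq C\otimes_SE[-2]$. Let $U$ be the complement of the origin in $\Spec S$. By Remark~\ref{Rloc}, $A$ is \'etale over $S$ off the discriminant. Over a nonzero point of the discriminant, its completed local rings are the hypersurfaces $\C[[y,\alpha^2,\alpha^{2m_\alpha+1}]]$. Thus $C|_U$ has cohomology sheaves only in degrees $0$ and $1$, and these are supported on the punctured discriminant, which is an affine curve. It follows that $T^i(A)$ has finite length and that $H^i(U,C)=0$ for $i\ge2$. The long exact sequence of local cohomology now gives \eqref{lociso}.
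\end{proof}

\subsection{Uniqueness}

\begin{prop}\label{Pvan}
For all $k\ge1$, we have $T^{2k+1}(A)_{-k}=0$.
\end{prop}

\begin{proof}
By Theorem~\ref{Tknown}, the $A$-module $A\otimes_SE$ is the graded dual of $A$, shifted so that its top element $\omega\mu$ has weight $2|m|-2$. By Lemma~\ref{Lloc}, the group $T^{2k+1}(A)_{-k}$ is therefore dual to $T_{2k-1}(A/S)_{2|m|-2+k}$. So it suffices to prove that
\begin{equation}\label{lowwt}
T_j(A/S)_w=0\quad\text{ for } j\ge1\text{ and } w<2|m|+j+1 .
\end{equation}

Let $B=S$ if $h=3$, and let $B=S[u]=S\oplus Su$ if $h$ is even. The $B$-module $M=A/B$ is free over $S$ on generators of weight at least $|m|+1$. In degree $j$, the Harrison chain complex is a quotient of $A\otimes_S(A/S)^{\otimes(j+1)}$. Let $F_p$ be the subcomplex spanned by the tensors with at most $p$ factors outside $B$. The quotient by $F_1$ lies, in degree $j$, in weights at least $2(|m|+1)+(j-1)$. So it does not contribute to \eqref{lowwt}.

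We have $F_0=L_{B/S}$. The quotient $F_1/F_0$ is the part linear in $M$ of the cotangent complex of the trivial square-zero extension $B\oplus M$. By transitivity, it is an extension of $M$ by $L_{B/S}\otimes^{\mathbf L}_BM$. Now $L_{B/S}$ is either zero or the two-term complex $B\xrightarrow{2u}B$. Multiplication by $u$ is injective on $B$ and on $M$, since $0\ne u^2\in S$. Thus $F_1$ has no homology in positive degrees, and \eqref{lowwt} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThA}$(a)$]
If the roots in $\A_m$ are pairwise orthogonal, then $Q_m$ is a tensor product of a polynomial ring and of the algebras $\Q[\alpha^2,\alpha^{2m_\alpha+1}]$. It is a complete intersection, so $T^i(Q_m)=0$ for $i\ge2$; this is the case covered by Sullivan's theorem. Otherwise $\rk G=2$ and $\A_m$ is irreducible, and we apply Proposition~\ref{Pvan} to the reflection group of $\A_m$. In both cases we conclude by Lemma~\ref{Lorder}$(1)$.
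\end{proof}

\section{Non-formal realizations}\label{S4}

Until Section~\ref{Shigher}, we keep the notation of Section~\ref{S3} and assume that $m'\ge2$. Let $n$ be odd and let $z\in C^n(\bA)$ be a homogeneous cocycle. Since $\fm\mu=0$, the element $z\mu$ is a cocycle in $C^n(A/S,A\otimes_SE)$. We denote its image under \eqref{lociso} by
\[
\sigma(z)\in T^{n+2}(A).
\]

\subsection{Vanishing of obstructions}

\begin{prop}\label{Punob}
There are cochains $\xi_p\in C^{p(n+1)+1}(A/S)$, $p\ge1$, of weight $p(\wt z-h-2)$, such that $\xi_1$ represents $\pm\sigma(z)$ and
\begin{equation}\label{MC}
\partial\xi_p+\frac12\sum_{q=1}^{p-1}[\xi_q,\xi_{p-q}]=0\qquad\text{for all } p\ge1 .
\end{equation}
\end{prop}

\begin{proof}
We first choose a multiplicative model of local cohomology. Let $\Gamma_f$ consist of the forms in $\Q[f^{\pm1}]\otimes\Q[y,dy]$ whose value at $y=0$ lies in $\Q[f]$ and whose value at $y=1$ is zero. Its only cohomology is $\Q[f^{\pm1}]/\Q[f]$, in degree $1$. Thus $\Gamma=\Gamma_f\otimes\Gamma_g$ is a non-unital commutative dg $S$-algebra, lying in degrees $0,1,2$, with cohomology $E[-2]$. Evaluation at $y_1=y_2=0$ is a multiplicative map $\Gamma\to S$ representing $R\Gamma_\fm S\to S$. The class $\mu$ is represented by $\tilde\mu=dy_1dy_2/fg$.

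Let $F_r\subset\Gamma$ be spanned by the forms of degree $j$ whose total degree in $f$ and $g$ is at least $2(r-j)$, for $j=0,1,2$. Then
\[
F_rF_{r'}\subseteq F_{r+r'},\qquad \fm^2F_r\subseteq F_{r+1},\qquad dF_r\subseteq F_{r+1},\qquad\tilde\mu\in F_1 .
\]
Choose a $\Q$-linear contraction $\kappa$ of $\Gamma$ onto its cohomology that preserves the degrees in $f$ and $g$. Then $\kappa F_r\subseteq F_{r-1}$. Moreover, $d\kappa+\kappa d=1$ on $F_2$, because $E$ lies in negative total degree.

Let $\fh=C^*(\bA)$, with differential $\partial_0$. By Lemma~\ref{Lconst}, the dg Lie algebra $C^*(A/S)$ is $\fh\otimes S$ with differential $\partial_0+\ad\theta$. It receives a dg Lie algebra map from
\[
\fh\otimes\Gamma,\qquad D=d+\partial_0+\ad\theta .
\]
We claim that every $D$-cocycle $x\in\fh\otimes F_2$ equals $Dx'$ for some $x'\in\fh\otimes F_1$ with no component in $\fh\otimes\Gamma^2$. Indeed, $\kappa$ anticommutes with $\partial_0$. Hence, on the subcomplex $\fh\otimes F_2$,
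\[
D\kappa+\kappa D=1+\rho,\qquad\rho=(\ad\theta)\kappa+\kappa(\ad\theta).
\]
The operator $\rho$ preserves $\fh\otimes F_2$, because $\theta$ has coefficients in $\fm^2$. It commutes with $D$ there, and it is nilpotent because it lowers the form degree. So $x'=\kappa(1+\rho)^{-1}x$ proves the claim.

Apply the claim to $x=D(z\tilde\mu)=[\theta,z\tilde\mu]$, and put $\tilde\xi_1=z\tilde\mu-x'$. This is a cocycle in $\fh\otimes F_1$ that represents $z\mu$. Suppose that $\tilde\xi_q\in\fh\otimes F_1$ have been found for $q<p$ and satisfy \eqref{MC} with $D$ in place of $\partial$. Then $\sum_q[\tilde\xi_q,\tilde\xi_{p-q}]$ lies in $\fh\otimes F_2$, and it is a cocycle by the Jacobi identity. The claim provides $\tilde\xi_p\in\fh\otimes F_1$. Finally, let $\xi_p$ be the image of $\tilde\xi_p$ in $\fh\otimes S$.
\end{proof}

\subsection{Nontrivial classes}
It remains to find cocycles with $\sigma(z)\neq0$. Let $\bL$ be the free Lie superalgebra on the odd space $N^*$, graded by length. Let $\varpi\in\bL_2=\Sym^2N^*$ be the form $(\ ,\ )$. For $n\ge1$, let $\fd^n$ be the space of derivations of $\bL$ that raise length by $n$ and kill $\varpi$.

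The transpose of a derivation $N^*\to\bL_{n+1}\subset(N^*)^{\otimes(n+1)}$ is a map $N^{\otimes(n+1)}\to N$ that vanishes on shuffles. We extend it by zero to an element of $C^n(\bA)$. By Lemma~\ref{Lconst}, only the two outer terms of its coboundary can be nonzero, and they cancel exactly when the derivation kills $\varpi$. So elements of $\fd^n$ give cocycles, and commutators correspond to Gerstenhaber brackets up to sign.

For even $h$, we detect $\sigma(z)$ by a trace, in the spirit of Morita's trace on derivations of free Lie algebras \cite{Mo}.

\begin{prop}\label{Peven}
Let $h$ be even, and let $n\ge5$ with $n\equiv1\pmod4$. Then $\sigma(z)\ne0$ for some homogeneous $z\in\fd^n$.
\end{prop}

\begin{proof}
Define an $S$-linear map $\varphi:C^n(A/S)\to S$ by
\[
\varphi(c)=\Tr_S\bigl(x\mapsto c(u,\ldots,u,x)\bigr).
\]
Let $c\in C^{n-1}(A/S)$. Since $u^2\in S$ and $n$ is odd,
\[
(\partial c)(u,\ldots,u,x)=u\,c(u,\ldots,u,x)-c(u,\ldots,u,ux)+c(u,\ldots,u)\,x .
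\]
The last term vanishes, because for odd $n\ge3$ the tensor $u^{\otimes n}$ is the signed shuffle product of $u$ and $u^{\otimes(n-1)}$. The first two terms form a commutator with multiplication by $u$. Hence $\varphi\circ\partial=0$. After tensoring with $E$, we see that $z\mu$ is not a coboundary provided that the endomorphism $z(u,\ldots,u,-)$ of $\bA$ has nonzero trace.

Complete $u,u'$ to a basis of $N$ by an orthogonal basis $e,\ldots$ of their orthogonal complement. Let $v,v',b,\ldots$ be the dual basis. Then $\varpi=[v,v']+c_0[b,b]+\cdots$ for a scalar $c_0$, where the omitted terms involve the other letters only. Put $\delta=\ad v$. Modulo the image of $\delta$, the Leibniz rule gives $[\delta^ib,\delta^{j+1}b]\equiv(-1)^i[\delta^{i+1}b,\delta^jb]$. Therefore
\[
[b,\delta^nb]\equiv(-1)^{n(n-1)/2}[\delta^nb,b]=-[b,\delta^nb],
\]
so $[b,\delta^nb]$ lies in the image of $\delta$. Choose a Lie polynomial $Y$ in $v$ and $b$, quadratic in $b$, with $[v,Y]=-2c_0[b,\delta^nb]$. Let $z$ be the derivation that sends $b$ to $\delta^nb$, sends $v'$ to $Y$, and kills the other letters. It kills $\varpi$. The map $z(u,\ldots,u,-)$ fixes $e$ and kills the other basis vectors, so it has trace $1$. One of the homogeneous components of $z$ has the required property.
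\end{proof}

For $h=3$, there is no such element $u\in N$, and we use a dimension count. It also controls the weight and the symmetry of $z$, which we will need in Section~\ref{S5}.

\begin{prop}\label{Podd}
Let $h=3$. For every sufficiently large odd $n$, there is a $W$-invariant $z\in\fd^n$ of weight $-n(3m+1)$ with $\sigma(z)\neq0$.
\end{prop}

\begin{proof}
\emph{Step 1: reduction to $\bA$.}
Give $1,N,\omega$ the auxiliary degrees $0,1,2$. The algebra $\bA$ is Koszul, as its quadratic dual has the single nondegenerate relation $\varpi$. Its minimal model is therefore the Chevalley--Eilenberg algebra of $L=\bL/(\varpi)$; see \cite{Be}. So $T^*(\bA)$ is computed by a complex with $n$-th term $L_{n+1}\otimes\bA$, which is the direct sum of the strands
\[
L_n\otimes1\longrightarrow L_{n+1}\otimes N\longrightarrow L_{n+2}\otimes\omega .
\]
The second arrow is onto, since $L$ is generated by $L_1$. Hence, for $n\ge1$, the group $T^n(\bA)$ vanishes in auxiliary degrees greater than $-n$, and its part of degree $-n$ is
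\[
\fg^n=\Der^n(L)/\ad L_n .
\]
The map $\fd^n\to\fg^n$ is onto, because $(\varpi)_{n+2}=[N^*,(\varpi)_{n+1}]$. These Lie algebras are familiar from the work of Berglund and Madsen \cite{BM}.

Put $\Theta=(\fg^1)^W$. We claim that, for $n\ge3$,
\begin{equation}\label{crit}
\sigma(z)=0\quad\Longrightarrow\quad z\in[\Theta,\fg^{n-1}]\ \text{ in }\fg^n .
\end{equation}
Write $\partial=\partial_0+\partial_1+\cdots$, where $\partial_r$ lowers the auxiliary degree by $r$. On $\partial_0$-cohomology, $\partial_1$ is the bracket with an element of $\Theta\otimes S$. Suppose that $z\mu=\partial c$ with $c\in C^{n-1}(\bA)\otimes E$. The component of $c$ of top auxiliary degree is a $\partial_0$-cocycle as long as this degree exceeds $-n$. By the vanishing above, we may change $c$ by coboundaries until $c=c_{1-n}+c_{-n}+\cdots$. Then $\partial_0c_{1-n}=0$ and $z\mu=\partial_1c_{1-n}+\partial_0c_{-n}$. Taking the coefficient of $\mu$ gives \eqref{crit}.

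\emph{Step 2: the depth grading.}
We use Kontsevich's description of $\fd$ (see \cite{Ko}). The space $\fd^n$ is isomorphic to the space of cyclic Lie words of length $n+2$. These are spanned by symbols $\langle a,b\rangle$ with $a,b\in\bL$, which are bilinear, graded symmetric, and satisfy $\langle[a,b],c\rangle=\langle a,[b,c]\rangle$. The adjoint action of a derivation corresponds to its natural action on cyclic words. The isomorphism uses $\varpi$, so it twists the $W$-action by the sign character.

Define the \emph{depth} of a cyclic word to be the number of its letters from $N_2^*$. Since $\varpi\in[N_1^*,N_2^*]$, depth gives a grading of $\fd$ and of $\fg$, and the bracket of elements of depths $d$ and $d'$ has depth $d+d'-1$. An element of $\fd^n$ of depth $d$ has weight $-n(3m+1)-d+1$.

Let $\bL'\subset\bL$ be the free subalgebra on $N_1^*$. It embeds in $L$, and inner derivations have positive depth. Hence $\fd^n$ and $\fg^n$ have the same part of depth zero, namely
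\[
\fa^n=\mathrm{sgn}\otimes\Ker\bigl(N_1^*\otimes\bL'_{n+1}\twoheadrightarrow\bL'_{n+2}\bigr).
\]
By the Witt character formula, the trace of $w\in W$ on $\bL'_n$ is $\frac1n\Tr(w|N_1^*)^n+O(2^{n/2})$. As $|\Tr(w|N_1^*)|\le1$ for $w\ne1$, we obtain
\begin{equation}\label{count}
\dim(\fa^n)^W=\frac{2^{n+2}}{6(n+1)(n+2)}+O(2^{n/2}).
\end{equation}
We also have $\dim\bL'_3=2$ and $\dim\bL'_4=3$. So for $n=2$ the kernel above is a one-dimensional representation of $GL(N_1^*)$ of degree four, namely $\det^2$. Thus $\fa^2=\mathrm{sgn}$ and $(\fa^2)^W=0$.

The cyclic words of length three form $\Sym^3N^*$, which contains the sign character once in each depth $0,1,2,3$. So $\Theta$ is spanned by elements $\theta_0,\ldots,\theta_3$, where $\theta_d$ has depth $d$. They satisfy
\begin{equation}\label{comm}
[\theta_0,\theta_0]=0,\qquad[\theta_0,\theta_1]=0 ,
\end{equation}
because the first bracket has depth $-1$ and the second lies in $(\fa^2)^W$.

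\emph{Step 3: for $n\ge1$, the map $\ad\theta_0$ sends the depth one part of $\fd^n$ onto $\fa^{n+1}$.}
The element $\theta_0$ is a binary cubic with three distinct roots. As a derivation, it kills $N_1^*$ and maps $N_2^*$ onto the span of its partial derivatives in $\bL'_2=\Sym^2N_1^*$. Choose $a\in N_2^*$ such that the quadratic form $q=\theta_0(a)$ is nond egenerate. For $b\in\bL'$, we have $\theta_0\langle a,b\rangle=\langle q,b\rangle$. By invariance of $\langle\ ,\ \rangle$, the image contains all $\langle q',b\rangle$ with $q'$ in the ideal of $\bL'$ generated by $q$.

The kernel of the bracket $N_1^*\otimes\bL'_2\to\bL'_3$ consists of the symmetric tensors. It meets $N_1^*\otimes q$ trivially, since $q$ is nondegenerate. So $[N_1^*,q]=\bL'_3$, and the ideal contains $\bL'_{\ge3}$. Every cyclic word in $N_1^*$ of length at least four is a sum of symbols $\langle q',b\rangle$ with $b$ a letter and $q'\in\bL'_{\ge3}$. This proves surjectivity.

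\emph{Step 4: choice of $z$.}
By \eqref{count}, for large $n$, the subspace
\[
J=[\theta_1,(\fa^n)^W]+[\theta_0,[\theta_2,(\fa^{n-1})^W]]\ \subseteq\ (\fa^{n+1})^W
\]
is proper, because $\frac12+\frac14<1$. By Step 3, there is an invariant $z\in\fd^n$ of depth one with $[\theta_0,z]\notin J$. Suppose that $\sigma(z)=0$. Using \eqref{crit}, averaging over $W$ and taking the part of depth one, we get
\[
z=[\theta_0,y_2]+[\theta_1,y_1]+[\theta_2,y_0],
\]
where $y_d\in(\fg^{n-1})^W$ has depth $d$. By \eqref{comm},
\[
[\theta_0,z]=-[\theta_1,[\theta_0,y_1]]+[\theta_0,[\theta_2,y_0]]\in J,
\]
which is a contradiction.
\end{proof}

\subsection{Passage to higher rank}\label{Shigher}
The cochains $\xi_p$ have weights that are too negative to define a $C_\infty$-structure on $A$, in agreement with Proposition~\ref{Pvan}. In higher rank, we can correct the weights by multiplying by polynomials in the extra variables.

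\begin{proof}[Proof of Theorem~\ref{ThA}$(b)$]
Put $Z=\A_m\cap\Pi$, and let $W_Z$ be its reflection group. Let $V_Z\ne0$ be the common kernel of the roots in $Z$. Using the orthogonal projection onto $V_Z$, we have
\[
Q_m\subseteq A_Z=A\otimes\Q[V_Z],
\]
where $A$ is a dihedral algebra of quasi-invariants with $m'\ge2$. The polynomial $I=\prod_{\beta\in\A_m\setminus Z}\beta^{2m_\beta}$ is $W_Z$-invariant, so
\begin{equation}\label{cond}
IA_Z\subseteq Q_m,\qquad Q_m[I^{-1}]=A_Z[I^{-1}].
\end{equation}

By Propositions~\ref{Peven} and~\ref{Podd}, there are infinitely many odd numbers $n=2k-1$ that admit a homogeneous $z\in\fd^n$ with $\sigma(z)\ne0$. All weights in $N$ are at least $2$. Hence
\[
\nu=h+2-\wt z-k
\]
tends to infinity with $n$. For large $n$, put $\tau=I\ell^{\,\nu-\wt I}$, where $\ell$ is a nonzero linear form on $V_Z$.

Extend the cochains of Proposition~\ref{Punob} linearly over $\Q[V_Z]$. They are then multilinear over $R^{W_Z}$, which contains $\tau$. The cochain $\tau^p\xi_p$ has degree $2kp+1$ and weight $-kp$. By \eqref{MC}, the series $\sum_p\tau^p\xi_p$ is a minimal $C_\infty$-structure on $A_Z$. Its higher operations take values in $IA_Z$, so by \eqref{cond} it restricts to $Q_m$.

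We claim that the restricted structure has order $k$. Its leading class maps to $\pm\tau\sigma(z)$ in
\[
T^{2k+1}(Q_m,\,A_Z[I^{-1}])\ \cong\ \bigl(T^{2k+1}(A)\otimes\Q[V_Z]\bigr)[I^{-1}] .
\]
By Lemma~\ref{Lloc}, the $R^{W_Z}$-module $T^{2k+1}(A)\otimes\Q[V_Z]$ has a finite filtration with quotients $\Q[V_Z]$. Neither $I$ nor $\tau$ vanishes identically on $V_Z$, so both act injectively on this module. This proves the claim. Since $k$ takes infinitely many values, the theorem follows from Lemma~\ref{Lorder}$(2)$.
\end{proof}

\section{Non-formal solutions of the realization problem}\label{S5}

To keep track of maps, we now use dg algebras instead of $C_\infty$-algebras. They will have a cohomological \emph{degree} and a nonnegative weight, with polynomials placed in degree zero. The topological degree is the degree plus twice the weight.

\begin{remark}\label{Rtransfer}
Let $(P,d)$ be such an algebra, with cohomology $H$ concentrated in degree zero. Let $\Xi=\sum_{p\ge1}\Xi_p$, where $\Xi_p$ is a derivation of degree $2kp+1$ and weight $-kp$, and suppose that $(d+\Xi)^2=0$. The sum is finite on each element, as weights are nonnegative. By homotopy transfer, $(P,d+\Xi)$ with its topological grading has cohomology algebra $H$. By homogeneity, the transferred structure has $\xi^{(j)}=0$ unless $k$ divides $j$, and $\xi^{(k)}$ represents the class of $\Xi_1$ in $T^{2k+1}(H)$, up to sign.
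\end{remark}

Let $\A_1$ be the set of roots of the simply laced factor in Theorem~\ref{ThB}. Fix an even integer $m\ge4$. For $Z\subseteq\A_1$, write $A_Z^{(l)}$ for the algebra $A_Z$ with constant multiplicity $l$. We use a variant of the homotopy limits over reflection hyperplanes considered in \cite{BLR1}:
\[
\cH_Z=\Bigl\{(p,(\gamma_\alpha))\in A_Z^{(m-1)}\times\prod_{\alpha\in Z}A_\alpha^{(m-1)}[y,dy]\ :\ \gamma_\alpha(0)=p,\ \gamma_\alpha(1)\in A_\alpha^{(m)}\Bigr\}.
\]
This dg algebra is contravariant in $Z$, and it maps to $A_Z^{(m-1)}$. Its cohomology is
\[
H^0(\cH_Z)=A_Z^{(m)},\qquad H^1(\cH_Z)=M_Z:=\Coker\Bigl(A_Z^{(m-1)}\to\bigoplus_{\alpha\in Z}A_\alpha^{(m-1)}/A_\alpha^{(m)}\Bigr).
\]
Note that $M_Z=0$ if $|Z|\le1$.

\subsection{Deformations in type $A_2$}
In this subsection we work on the plane, with $Z$ of type $A_2$, and we drop the subscript $Z$. We write $A=A^{(m)}$, $A^+=A^{(m+1)}$ and $w=3m+1$. Let $\Sigma=S_3\times\{\pm1\}$ be the automorphism group of the root system.

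Choose a $\Sigma$-equivariant semifree resolution of $A$ over $A^+$, and adjoin acyclic generators to make its map to $\cH$ surjective. This gives a factorization
\[
A^+\longrightarrow P\twoheadrightarrow\cH,\qquad P\simeq A .
\]
The kernel $K$ of the second map is quasi-isomorphic to $M[-2]$. The $A^+$-linear derivations $P\to K$ form a dg Lie algebra, with
\[
H^{j+2}\Der_{A^+}(P,K)=T^j(A/A^+,M).
\]

\begin{prop}\label{Prel}
Let $n>m$ and $z$ be as in Proposition~\ref{Podd}. There are $\Sigma$-invariant elements $\xi_p\in\Der_{A^+}(P,K)$, of degree $p(n+1)+1$ and weight $-p(nw+5)$, which satisfy \eqref{MC} and for which $\xi_1$ represents $\pm\sigma(z)\in T^{n+2}(A)$.
\end{prop}

\begin{proof}
By Remark~\ref{Rloc}, $M$ has finite length. The algebras $A^{(m-1)}$, $A_\alpha^{(m-1)}$ and $A_\alpha^{(m)}$ are free over $S$. Hence $H^1_\fm(\cH)=0$, and $H^2_\fm(\cH)$ embeds in $(A^{(m-1)}\oplus\bigoplus_\alpha A_\alpha^{(m)})\otimes_SE$. Applying local cohomology to $K\to P\to\cH$, we find that
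\[
M=\Ker\Bigl(A\otimes_SE\to\bigl(A^{(m-1)}\oplus\textstyle\bigoplus_\alpha A_\alpha^{(m)}\bigr)\otimes_SE\Bigr).
\]
The $S$-module $A^{(m-1)}$ has generators in weights $0,3m-2,3m-1,6m-3$, and $A_\alpha^{(m)}$ has generators in weights at most $2m+3$. None of these equals $3m+1$, $3m+2$ or $6m+3$. So $N$ and $\omega$ lie in $\fm A^{(m-1)}$ and in $\fm A_\alpha^{(m)}$, and $M$ contains $(N\oplus\Q\omega)\mu$. Thus $z\mu$ defines a class in $T^n(A/S,M)$. It is $S_3$-invariant, and its weight $-nw-5$ is even, so it is $\Sigma$-invariant.

The weights in $M$ are at most $6m-2=2w-4$. The weights in $A/S$ and $A^+/S$ are at least $w$ and $w+3$, respectively. Looking at Harrison cochains, we get
\begin{align}
\wt T^j(A/S,M)&\le w-4-jw,\label{b1}\\
\wt T^{j-1}(A^+/S,M)&\le 2w-4-jw-3j.\label{b2}
\end{align}
We use the exact sequence
\[
T^{j-1}(A^+/S,M)\to T^j(A/A^+,M)\to T^j(A/S,M)\to T^j(A^+/S,M).
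\]
Since $3(n+1)>w+1$, the bound \eqref{b2} shows that $T^n(A^+/S,M)$ vanishes in weight $-nw-5$. So $z\mu$ lifts to $T^n(A/A^+,M)$, which gives $\xi_1$.

For $p\ge2$, the obstruction to finding $\xi_p$ lies in $T^j(A/A^+,M)$ with $j=p(n+1)$. It has weight
\[
p(w-5)-jw\ \ge\ 2w-10-jw .
\]
As $w>6$ and $j>2$, this exceeds both \eqref{b1} and \eqref{b2}. So the obstruction vanishes. At each step, we average over $\Sigma$.
\end{proof}

\subsection{Gluing}
We return to $G$, with $R=\Q[V]$ and $S=R^W$, and put $Q^{(l)}=A_{\A_1}^{(l)}$. Write $V=V_1\oplus V_2$, where $V_2$ is the common kernel of the roots in $\A_1$ and $V_1$ is its orthogonal complement. To preserve the $W$-action, we must deform along all subsystems of type $A_2$ at once.

\begin{prop}\label{Pglue}
The inclusion $Q^{(m+1)}\subset Q^{(m-1)}$ factors through a non-formal $W$-equivariant commutative dg $S$-algebra $\cQ^{(m)}$, whose cohomology maps isomorphically onto $Q^{(m)}$.
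\end{prop}

\begin{proof}
Let $Z$ run through the rank two subsystems of the form $\A_1\cap\Pi$. For $Z$ of type $A_2$, put $P_Z=P\otimes\Q[V_Z]$. Since $P$ is $\Sigma$-equivariant, this does not depend on the identification of $Z$ with $A_2$. For $Z$ of type $A_1\times A_1$, choose factorizations $A_Z^{(m+1)}\to P_Z\twoheadrightarrow\cH_Z$ with $P_Z\simeq A_Z^{(m)}$ in the same way. Form the fibre product
\[
\cD=\cH_{\A_1}\times_{\prod_Z\cH_Z}\prod_ZP_Z .
\]
It is a $W$-equivariant dg algebra, torsion-free over $S$, with maps $Q^{(m+1)}\to\cD\to Q^{(m-1)}$. We have $H^0(\cD)=Q^{(m)}$. The only other cohomology groups are $H^1$ and $H^2$, which are the kernel and cokernel of
\[
M_{\A_1}\longrightarrow\bigoplus_ZM_Z .
\]

By Remark~\ref{Rloc}, this map is an isomorphism at every point $v$ where the vanishing roots of $\A_1$ have rank at most two. Indeed, both sides vanish there if the rank is at most one, and exactly one $Z$ contributes if it is two. So $H^1(\cD)$ and $H^2(\cD)$ are finite $S$-modules supported in codimension at least three. By prime avoidance, they are killed by a homogeneous $F\in\Q[V_1]^W$ that does not vanish identically on any $V_Z$.

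We remove this cohomology by a truncated form of the d\'ecalage construction of \cite[\S8]{BO}. Let $e(j)=\min(\max(j,0),2)$ and set
\[
\eta^j=\{\,x\in F^{e(j)}\cD^j\ :\ dx\in F^{e(j+1)}\cD^{j+1}\,\}.
\]
The function $e$ is subadditive, so $\eta$ is a dg subalgebra of $\cD$. It contains $F^2\cD$ and the image of $Q^{(m+1)}$. For $j=1,2$, division by $F^j$ identifies $H^j(\eta)$ with the quotient of $H^j(\cD)$ by the kernel of $F$, and this quotient is zero. In all other degrees, $H^j(\eta)=H^j(\cD)$. Thus $\eta\simeq Q^{(m)}$.

Now take a large $n=2k-1$ with $k$ even, so that $\nu=nw+5-k$ is even and $\nu\ge2\wt F$. Let $q_Z\in\Q[V_Z]$ be the restriction of a positive definite $W$-invariant quadratic form. It is nonzero because $\rk G\ge3$. Put
\[
\tau_Z=F^2q_Z^{\,\nu/2-\wt F}\ \in\ R^{W_Z}.
\]
Let $\Xi$ be the derivation of $\cD$ that equals $\sum_p\tau_Z^p\xi_p$ on each factor $P_Z$ of type $A_2$, with $\xi_p$ as in Proposition~\ref{Prel}, and that is zero on the other factors. It is well defined because $\xi_p$ takes values in $K$. It is $W$-invariant, and $(d+\Xi)^2=0$. Its values lie in $F^2\cD$, so it preserves $\eta$. It kills $Q^{(m+1)}$, and its values map to zero in $Q^{(m-1)}$.

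By Remark~\ref{Rtransfer}, the algebra $\cQ^{(m)}=(\eta,d+\Xi)$ gives a factorization with the required cohomology. For $Z$ of type $A_2$, the projection $\eta\to P_Z$ shows that the leading class of $\Xi$ maps to $\pm\tau_Z\sigma(z)$ in $T^{2k+1}(Q^{(m)},A_Z^{(m)}[I^{-1}])$. As $\tau_Z$ does not vanish identically on $V_Z$, this element is nonzero by the argument of Section~\ref{Shigher}. So $\cQ^{(m)}$ has order $k$ and is not formal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThB}]
Write $W=W_1\times W_2$ and $m=(m_1,m_2)$, in accordance with $V=V_1\oplus V_2$. Then $Q_m=Q_{m_1}(W_1)\otimes Q_{m_2}(W_2)$. For $m_1\notin\mathcal N$, put $\cQ_m=Q_m$.

For $m_1\in\mathcal N$, consider the construction of Proposition~\ref{Pglue} for the integer $m_1$. The algebra $\eta$ has the form $\eta_1\otimes\Q[V_2]$. The derivation $\Xi$ is $\Q[V_2]$-linear, and it involves $V_2$ only through an invariant quadratic form. Hence it preserves $\eta_1\otimes Q_{m_2}(W_2)$, and we put
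\[
\cQ_m=\bigl(\eta_1\otimes Q_{m_2}(W_2),\ d+\Xi\bigr).
\]
This algebra has cohomology $Q_m$. It is non-formal by the same argument as before, with the roots of $W_2$ now included in $I$. We have maps
\[
Q_{(m_1+1,\,m_2)}\to\cQ_m\to Q_{(m_1-1,\,m_2)},
\]
natural in $m_2$, whose composite is the inclusion. Since $\mathcal N$ contains no two consecutive integers, these maps and the remaining inclusions make $\{\cQ_m\}$ a diagram indexed by $\M(W)$. Lemma~\ref{Lreal} turns it into the required solution.
\end{proof}

\end{document}
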